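\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\ol}[1]{\overline{#1}}

\title[The symmetry of Ramanujan covers]{Commutator walks and the symmetry of Ramanujan covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
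Let a group act freely, with $n$ orbits, on a $d$-regular Ramanujan graph.
We prove that its abelianization has order less than $d^{Cn^{1/3}}$, where
$C$ is an absolute constant. The previously known bound was exponential in
$nd$. In particular, the Ramanujan cyclic covers of exponential degree
proposed by Chandrasekaran and Velingker do not exist over any large graph.
The proof plays a minimum principle for the Green function against a count
of commutators of length about $n^{1/3}$.

We also give an obstruction to the problem of Hall, Puder, and Sawin on
Ramanujan covers with a prescribed group. It shows that a finite group which
is the deck group of a Ramanujan cover of every bipartite graph is cyclic,
of order at most $78$. For the symmetric groups $S_r$ with $r\ge12$ even,
it determines the irreducible representations for which every graph has a
one-sided Ramanujan covering.
\end{abstract}

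\maketitle

\section{Introduction}

Every bipartite Ramanujan graph has Ramanujan covers of all degrees
\cite{MSS,HPS}, but the existence proofs give no control over symmetry.
Constructions from character sums are different: an abelian group acts with
few orbits, and this is what makes the spectrum computable. For odd $q$,
Hung and Kang \cite{HK} found in this way a Singer-invariant Ramanujan double
cover of the incidence graph of $\PG(2,q)$. They also observed that a natural
analogue fails for $q=32$. This paper asks how much symmetry can be demanded
of a Ramanujan cover in general.

For a connected $d$-regular graph $X$, let $\lambda(X)$ be the largest
absolute value of an adjacency eigenvalue other than $\pm d$. Thus $X$ is
Ramanujan when $\lambda(X)\le2\sqrt{d-1}$. Write $H^{\ab}=H/[H,H]$. Our main
result applies to all degrees and all graphs.

\begin{theorem}[Abelian symmetry bound]\label{thm:main}
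There are absolute constants $C,c>0$ with the following property. Let $X$ be
a finite connected $d$-regular graph, $d\ge3$, and let $H$ be a group of
automorphisms acting freely on its vertices with $n$ orbits. If
$|H^{\ab}|\ge d^{Cn^{1/3}}$, then
\[
  \lambda(X)>2\sqrt{d-1}\,\bigl(1+c\,n^{-2/3}\bigr).
\]
\end{theorem}

Hence an abelian cover of an $n$-vertex graph can be a Ramanujan graph only
if its degree is less than $d^{Cn^{1/3}}$. If a group has a $d$-regular
Ramanujan Cayley graph, then each subgroup of index $n$ has abelianization of
order less than $d^{Cn^{1/3}}$. For double covers, the theorem says that a
group of signings of an $n$-vertex Ramanujan graph, all of whose nontrivial
members are Ramanujan, has $\F_2$-dimension $O(n^{1/3}\log d)$.

The point is that the exponent of $n$ is less than one. Chandrasekaran and
Velingker \cite{CV} proposed to build Ramanujan graphs from the hypothesis
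that bipartite Ramanujan graphs on $n$ vertices have Ramanujan cyclic covers
of degree $2^{\Omega(n)}$. Agarwal, Chandrasekaran, Kolla, and Madan
\cite{ACKM} showed that abelian covers of degree $2^{C'nd}$, for a large
constant $C'$, are poor expanders. They also showed that for fixed $d$ some
cyclic covers of exponential degree have $\lambda=O(\sqrt d)$. So arguments
that see only the order of magnitude of $\lambda$ cannot decide the
hypothesis. Theorem~\ref{thm:main} refutes it for each fixed $d$ and every
sufficiently large base graph. The excess $n^{-2/3}$ is the scale on which
the extreme eigenvalues of random regular graphs fluctuate \cite{HMY}.

Our second result fixes the group and lets the graph vary. Let $\pi$ be a
unitary representation of a finite group $\Gamma$. A \emph{$\Gamma$-labeling}
of a graph $G$ assigns elements of $\Gamma$ to the directed edges, with
inverse elements on opposite edges. Applying $\pi$ gives a Hermitian block
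adjacency matrix. Let $\rho(G)$ be the spectral radius of the universal cover
of $G$. We call $(\Gamma,\pi)$ \emph{universal} if every finite connected
graph $G$ has a labeling for which this matrix has no eigenvalue above
$\rho(G)$. The sign and standard representations of $S_r$ are universal
\cite{MSS,HPS}. Hall, Puder, and Sawin ask which pairs are
\cite[Questions~1.6 and~6.1]{HPS}.

\begin{theorem}[Fixed-vector obstruction]\label{thm:fixed}
Suppose that every element of $\Gamma$ has a nonzero fixed vector in $\pi$.
Then there is a finite connected simple bipartite graph $G$ such that every
$\Gamma$-labeling of $G$ has a $\pi$-eigenvalue greater than $\rho(G)$.
\end{theorem}

A cover of $G$ is called Ramanujan if its new eigenvalues lie in
$[-\rho(G),\rho(G)]$.

\begin{corollary}\label{cor:groups}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item If every finite connected bipartite graph has a Ramanujan Galois cover
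with group $\Gamma$, then $\Gamma$ is cyclic of order at most $78$.
\item Let $\Gamma\le S_r$ with $r\ge2$. If every finite connected bipartite
graph has a Ramanujan $r$-sheeted cover with monodromy in $\Gamma$, then
$\Gamma$ contains an $r$-cycle.
\item For even $r\ge12$, the universal irreducible representations of $S_r$
are exactly the sign representation and the standard representation.
\end{enumerate}
\end{corollary}

The cyclic groups of orders $2$, $3$, and $4$ do have the property in (a) for
regular bipartite graphs \cite{MSS,CV}, and the failure of large cyclic groups
is noted in \cite[Remark~1.14]{HPS}. Part (b) rules out, for odd $q$, the
action of $\operatorname{PSL}_2(\F_q)$ on the projective line, which
\cite[Remark~1.13]{HPS} singles out as a test case.

Without a symmetry requirement, Ramanujan double covers of regular bipartite
graphs can now be found in polynomial time \cite{JSS,XuAlg}. Explicit
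arithmetic towers appear in \cite{KPV}, and explicit abelian covers with
weaker spectral bounds in \cite{JMOPT}. That abelian symmetry limits expansion
goes back at least to Lubotzky and Weiss \cite{LW}; see also \cite{FMT}.
The local estimate behind Theorem~\ref{thm:main} belongs to the quantitative
forms of Kesten's theorem begun by Ab\'ert, Glasner, and Vir\'ag \cite{AGV}
and continued by Lyons and Peres \cite{LyP}. The bounds of \cite{AGV} lose a
factor exponential in the length of a cycle, which we cannot afford, so we
prove the estimate we need directly. The graph in Theorem~\ref{thm:fixed}
accumulates a small defect over many short cycles. This device also appears
in the counterexamples of Xu \cite{XuCounter} and Beiruty \cite{Beiruty} to
the Bilu--Linial conjecture.

Our results are obstructions, and they produce no new Ramanujan graphs.
Section~\ref{sec:covers} sets up covers and reduced walks.
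Sections~\ref{sec:green} and~\ref{sec:commutators} prove
Theorem~\ref{thm:main}, and Section~\ref{sec:group} proves
Theorem~\ref{thm:fixed}. Section~\ref{sec:dihedral} returns to dihedral Cayley
graphs and lists what remains undecided.

\section{Covers and reduced walks}\label{sec:covers}

Graphs may have multiple edges but no loops. We write $|X|$ for the number of
vertices of $X$ and $B(o,r)$ for a ball. For a $d$-regular graph we put
$q=d-1\ge2$; it need not be a prime power. The reverse of a directed edge or
a walk $P$ is $\ol P$. A walk is \emph{reduced} if no edge is followed by its
reverse. A closed walk is \emph{cyclically reduced} if all its rotations are
reduced. The \emph{weight} of a walk of length $\ell$ is $q^{-\ell/2}$.

\subsection{Reduction to an abelian cover}

\begin{lemma}\label{lem:reduction}
Let $X$, $H$, and $n$ be as in Theorem~\ref{thm:main}. There is an abelian
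Galois cover $Y\to G$ of connected bipartite $d$-regular graphs with
\[
  |G|\le2n,\qquad |Y|\ge|H^{\ab}|,\qquad
  \lambda(G)\le\lambda(Y)\le\lambda(X).
\]
\end{lemma}

\begin{proof}
If $X$ is not bipartite, replace it by $X\times K_2$, with $H$ acting on the
first factor. This graph is connected and has the same value of $\lambda$.
In either case, let $H_0\le H$ be the subgroup preserving the two vertex
classes. It contains $[H,H]$, has at most $2n$ orbits, and reverses no edge.
Take $Y=[H,H]\backslash X$ and $G=H_0\backslash X$. The deck group
$H_0/[H,H]$ is abelian, and $|Y|=|X|/|[H,H]|\ge|H^{\ab}|$. Eigenfunctions pull
back along covers, which gives the last assertion.
\end{proof}

\subsection{Equidistribution of reduced walks}

The following estimate is standard. We use the block decomposition of the
nonbacktracking operator from \cite{LuP}.

\begin{lemma}\label{lem:mixing}
Let $L$ exceed a suitable absolute constant. Let $G$ be a connected bipartite
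$d$-regular graph with $m\le L^3$ vertices and
$\lambda(G)\le2\sqrt q\,(1+1/250)$. Let $e,f$ be directed edges and let
$a\ge L$. If the parity of $a$ allows it, there are at least $q^{a-1}/(md)$
reduced walks of length $a$ with first edge $e$ and last edge $f$.
\end{lemma}

\begin{proof}
The number in question is $(B^{a-1})_{ef}$, where $(B\psi)(e)$ is the sum of
$\psi$ over the $q$ edges that may follow $e$. Note that $\|B\|=q$. For an
adjacency eigenfunction $\varphi$ with eigenvalue $\lambda$, let $\varphi^-$
and $\varphi^+$ be its values at the tail and at the head of an edge. Then
\[
  B\varphi^-=q\varphi^+,\qquad B\varphi^+=\lambda\varphi^+-\varphi^-.
\]
As $\varphi$ runs through an orthonormal eigenbasis, the spaces
$\langle\varphi^-,\varphi^+\rangle$ are mutually orthogonal. On the orthogonal
complement of their sum, $(B\psi)(e)=-\psi(\ol e)$, so $B$ is an isometry there.

For $\lambda=\pm d$ the space is a line on which $B=\pm q$. These two lines
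contribute $2q^{a-1}/(md)$ when the parity is right. On the other spaces the
eigenvalues of $B$ satisfy $\mu^2-\lambda\mu+q=0$, so
$|\mu|\le1.1\sqrt q\le q^{2/3}$. Putting each block in triangular form, we see
that the rest of $B^{a-1}$ has norm at most $aq\cdot q^{2(a-2)/3}$. Its ratio
to $q^{a-1}/(md)$ is at most $2aL^3\,2^{-(a-5)/3}$, which is less than $1$ for
$a\ge L$ and $L$ large.
\end{proof}

\section{The Green function estimate}\label{sec:green}

For a vertex $u$ of a $d$-regular graph, let $N_\ell(u)$ be the number of
reduced walks of length $\ell$ from $u$ to $u$. For an integer $L\ge1$ put
\[
  W_L(u)=\sum_{\ell=1}^{16L}q^{-\ell/2}N_\ell(u).
\]
The next lemma says that a large graph which is nearly Ramanujan has a vertex
where this sum is small. No symmetry is assumed.

\begin{lemma}[Return bound]\label{lem:return}
There are absolute constants $L_0$ and $C_0$ with the following property.
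Let $L\ge L_0$, and let $Y$ be a finite connected $d$-regular graph with
\[
  |Y|\ge d^{20L},\qquad
  \lambda(Y)\le2\sqrt q\,\Bigl(1+\frac1{4L^2}\Bigr).
\]
Then $W_L(u)\le C_0/L$ for some vertex $u$.
\end{lemma}

\begin{proof}
Put $\theta=1/L$ and $z=2\sqrt q\cosh\theta$. Fix a vertex $o$, and let $A_S$
be the adjacency matrix of the subgraph induced on $S=B(o,18L)$.

\medskip
\noindent\textit{Step 1: the Green function of a ball.}
A unit vector supported on $S$ has squared projection at most $|S|/|Y|$ on the
constants. Since $|S|\le2d^{18L}$, the spectral radius of $A_S$ is at most
\[
  \lambda(Y)+\frac{d|S|}{|Y|}\le\lambda(Y)+\frac1{4L^2}
  \le z-\frac{\sqrt q}{4L^2}.
\]
Thus $\R=(z-A_S)^{-1}=\sum_{k\ge0}z^{-k-1}A_S^k$ has nonnegative entries.
Put
\[
  g_u=\R_{uu},\qquad g_*=\frac{\sqrt q}{q-1},\qquad y_u=\frac{g_u}{g_*}.
\]
Here $g_*$ is the diagonal Green function of the $d$-regular tree at
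$2\sqrt q$. The bound on the spectral radius gives
\begin{equation}\label{eq:y-upper}
  y_u\le4L^2\qquad(u\in S).
\end{equation}

\medskip
\noindent\textit{Step 2: an inequality along edges.}
Let $u,v\in S$ be adjacent, and let $\R'$ be the resolvent at $z$ of the
subgraph induced on $S\setminus\{u\}$. Its entries are also nonnegative.
The Schur complement formulas give
\[
  \R_{uv}=g_u\sum_w(A_S)_{uw}\R'_{wv}\ \ge\ g_u\R'_{vv}
  =g_ug_v-\R_{uv}^2 .
\]
Define $t\in(0,1)$ by $\sqrt{g_ug_v}=t/(1-t^2)$, and put $s_{uv}=t\sqrt q$.
The last inequality says that $\R_{uv}\ge t^2/(1-t^2)$. Therefore
\[
  \frac1d+\R_{uv}\ge\frac{1+qt^2}{d(1-t^2)}
  =\frac{\sqrt q}{d}\bigl(s_{uv}+s_{uv}^{-1}\bigr)\sqrt{g_ug_v}.
\]
For $u\in B(o,L)$, all $d$ edges at $u$ lie in $S$, and
$zg_u=1+\sum_{uv}\R_{uv}$, where the sum runs over these edges. Summing the
previous inequality over them yields
\begin{equation}\label{eq:supersolution}
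  \cosh\theta\,\sqrt{y_u}\ \ge\ \frac1d\sum_{uv}
  \frac{s_{uv}+s_{uv}^{-1}}2\,\sqrt{y_v}.
\end{equation}

In terms of $s=s_{uv}$ we have $\sqrt{y_uy_v}=s(q-1)/(q-s^2)$. This is
increasing in $s$. For $1\le s\le1.1$ it is at most $s/(2-s^2)$, which is at
most $1+4(s-1)$ by convexity. So if $y_u,y_v\ge1+\delta$ with
$0<\delta\le0.4$, then $s\ge1+\delta/4$ and
\begin{equation}\label{eq:gain}
  \frac{s_{uv}+s_{uv}^{-1}}2\ge1+\frac{\delta^2}{36}.
\end{equation}

\medskip
\noindent\textit{Step 3: the minimum principle.}
We claim that
\begin{equation}\label{eq:small-vertex}
  y_u<1+\frac{100}L\qquad\text{for some }u\in B(o,L).
\end{equation}
Suppose not. For $0\le j\le L$ put
\[
  m_j=\min_{u\in B(o,L-j)}y_u,\qquad \delta_j=\min(m_j-1,\,0.4).
\]
The $m_j$ are nondecreasing, so $\delta_j\ge100/L$ and
$\cosh^2\theta\le1+\delta_j^2/36$. Apply \eqref{eq:supersolution} and
\eqref{eq:gain} at each vertex of $B(o,L-j-1)$, and square. This gives
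\begin{equation}\label{eq:riccati}
  m_{j+1}\ge m_j\Bigl(1+\frac{\delta_j^2}{36}\Bigr)\qquad(0\le j<L).
\end{equation}
As long as $m_j\le1.4$, it follows that
\[
  \frac1{m_{j+1}-1}\le\frac1{m_j-1}-\frac1{37}.
\]
Since $1/(m_0-1)\le L/100$, we must have $m_j>1.4$ for all $j\ge L/2$. From
then on \eqref{eq:riccati} gives $m_{j+1}\ge(1+1/225)m_j$. Thus $m_L$ is
exponentially large in $L$, contrary to \eqref{eq:y-upper}. This proves
\eqref{eq:small-vertex}.

\medskip
\noindent\textit{Step 4: closed walks raise the Green function.}
Let $u\in B(o,L)$ and put $r=17L$, so that $B(u,r)\subseteq S$. In the
universal cover of $Y$, consider the ball of radius $r$ about a lift of $u$.
Its Green function at $z$, from the center to a vertex at distance $\ell$, is
a radial function $\psi(\ell)$. It is determined by
\[
  z\psi(0)-d\psi(1)=1,\qquad
  z\psi(\ell)=\psi(\ell-1)+q\psi(\ell+1)\quad(1\le\ell\le r),\qquad
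  \psi(r+1)=0.
\]
Hence
\[
  \psi(\ell)=\psi(0)\,q^{-\ell/2}\,
  \frac{\sinh((r+1-\ell)\theta)}{\sinh((r+1)\theta)}.
\]
For $L$ large we have $\sinh(r\theta)/\sinh((r+1)\theta)\ge1-2\theta$, and so
\[
  \frac{g_*}{\psi(0)}
  \le\frac{2q\cosh\theta-(q+1)(1-2\theta)}{q-1}\le1+7\theta .
\]
For $\ell\le16L$ we have $\psi(\ell)\ge\kappa\,\psi(0)q^{-\ell/2}$, where
$\kappa=\sinh1/\sinh18$.

Walks in this ball from the center to a lift of $u$ project injectively to
closed walks at $u$ in $S$. There are $N_\ell(u)$ lifts of $u$ at distance
$\ell$ from the center. Consequently
\[
  g_u\ge\psi(0)+\sum_{\ell=1}^{16L}N_\ell(u)\psi(\ell),
  \qquad\text{and so}\qquad
  y_u\ge\frac{1+\kappa W_L(u)}{1+7/L}.
\]
At the vertex given by \eqref{eq:small-vertex}, we obtain
$W_L(u)\le108/(\kappa L)$ once $L$ is large. All the largeness conditions on
$L$ were independent of $d$.
\end{proof}

\section{Commutator walks}\label{sec:commutators}

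Call a closed walk \emph{balanced} if it traverses each edge equally often in
the two directions. Such a walk is trivial in homology, so it lifts to a
closed walk in every abelian cover. We produce many balanced walks from the
normal form $xyz\ol x\,\ol y\,\ol z$ of a commutator, due to Wicks
\cite{Wicks}.

\subsection{Counting commutators}

Throughout this subsection, $G$, $m$, and $L$ satisfy the hypotheses of
Lemma~\ref{lem:mixing}, and $s=\lfloor L/3\rfloor$.

\begin{definition}
A \emph{theta triple} is an ordered triple $(P_1,P_2,P_3)$ of reduced walks in
$G$ with the following properties. They have the same initial vertex and the
same terminal vertex, their lengths are even and lie in $[L,2L]$, their first
edges are distinct, and their last edges are distinct. Its \emph{word} is
\begin{equation}\label{eq:wicks}
  w=P_1\,\ol P_2\,P_3\,\ol P_1\,P_2\,\ol P_3 ,
\end{equation}
and its weight is the weight $q^{-|P_1|-|P_2|-|P_3|}$ of $w$.

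A \emph{segment} is an occurrence of $s$ consecutive edges in one of the
$P_i$. The triple is \emph{generic} if no two different segments are equal, or
reverse to each other, as walks.
\end{definition}

The word \eqref{eq:wicks} is closed, balanced, and cyclically reduced. Its
length lies between $6L$ and $12L$.

\begin{lemma}[Commutator count]\label{lem:count}
If $L$ exceeds a suitable absolute constant, then for every vertex $u$ of $G$
the nonempty balanced reduced closed walks at $u$ of length at most $16L$ have
total weight at least
\[
  \frac{L^5}{768\,m^2}.
\]
\end{lemma}

\begin{proof}
\noindent\textit{Step 1: theta triples.}
There are $m^2/2$ ordered pairs of vertices in the same class. For each pair
there are $dq(q-1)$ choices of the three first edges, and equally many choices
of the last edges. Each length can be chosen in at least $L/2$ ways. By
Lemma~\ref{lem:mixing}, the theta triples have total weight at least
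\[
  \frac{m^2}2\,\bigl(dq(q-1)\bigr)^2\Bigl(\frac L{2qmd}\Bigr)^3
  =\frac{(q-1)^2}{qd}\cdot\frac{L^3}{16m}\ \ge\ \frac{L^3}{96m}.
\]

\medskip
\noindent\textit{Step 2: most of them are generic.}
Fix the initial vertex and the three lengths. Choose three independent
uniformly random reduced walks, revealing their edges one at a time. Given the
past, each edge takes any particular value with probability at most $1/q$.

Fix two different segments. If they are equal, or if they are disjoint and
reverse to each other, then each edge of the later one is determined by edges
revealed before it. Each of these events has probability at most $q^{-s}$.
Two overlapping segments cannot be reverse to each other. Indeed, their overlap
would be its own reverse, which is impossible for a nonempty reduced walk.

The triples of reduced walks with the given initial vertex and lengths have
total weight $(d/q)^3<4$. Hence the nongeneric theta triples have total weight
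at most
\[
  4m(L+1)^3(6L)^2\,2^{-s}.
\]
As $m\le L^3$, this is at most $L^3/(192m)$ for large $L$. So the generic
triples have total weight at least $L^3/(192m)$.

\medskip
\noindent\textit{Step 3: a generic triple can be read from its word.}
Let $w=(w_i)_{i\in\Z/\ell\Z}$ be a rotation of the word of a generic triple.
The triple divides $\Z/\ell\Z$ into six arcs, which we call pieces. Each piece
is matched with the opposite piece by a reflection $i\mapsto b-i$, and
$w_{b-i}=\ol w_i$ on the piece.

This equality fails at the two positions adjacent to the piece. To see this,
write the word as $xyz\ol x\,\ol y\,\ol z$. Equality just after $x$ would mean
that $zy$ is not reduced, but its reverse $\ol y\,\ol z$ is reduced. Equality
just before $x$ would mean that $\ol z\,\ol y$ is not reduced, but $yz$ is
reduced. The other pieces are treated by cyclic symmetry. Thus
\begin{equation}\label{eq:maximal}
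  \text{each piece is a maximal arc on which }w_{b-i}=\ol w_i .
\end{equation}

Suppose that $w$ arises from two generic triples, giving divisions
$\mathcal D$ and $\mathcal D'$. Let $Q$ be a piece of $\mathcal D'$, and take
an arc of length $L$ in $Q$. All pieces have length at least $L$. So this arc
and its $\mathcal D'$-reflection each contain at most one division point of
$\mathcal D$ in their interiors. We can therefore find an arc $I\subseteq Q$ of
length $s$ such that $I$ and its $\mathcal D'$-reflection $I'$ each lie inside
a piece of $\mathcal D$.

The arcs $I$ and $I'$ are distinct and carry mutually reverse walks. By
genericity they come from the same segment of the first triple, so
$\mathcal D$ also matches $I$ with $I'$. The piece $P\supseteq I$ of
$\mathcal D$ therefore has the same reflection as $Q$. Now \eqref{eq:maximal}
gives $P=Q$. Hence $\mathcal D=\mathcal D'$.

Given the division, the triple and the rotation are determined by which piece
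is $P_1$. So $w$ arises from at most six pairs consisting of a generic triple
and a rotation. Each triple has at least $6L$ rotations. By Step~2, the
balanced cyclically reduced closed walks of length between $6L$ and $12L$ have
total weight at least $L^4/(192m)$.

\medskip
\noindent\textit{Step 4: attaching a tail.}
Let $w$ be one of these walks. Let $\tau$ be a reduced walk from $u$ to the
initial vertex of $w$, of length between $L$ and $2L$. The walk
$\tau w\ol\tau$ is balanced and has length at most $16L$. It is reduced for
$d-2$ choices of the last edge of $\tau$. There are $d$ choices of the first
edge of $\tau$, and at least $L/2$ lengths of the correct parity. By
Lemma~\ref{lem:mixing},
\[
  \sum_\tau q^{-|\tau|}\ge\frac L2\cdot\frac{d(d-2)}{qmd}\ge\frac L{4m}.
\]
A reduced walk $\tau w\ol\tau$ determines $\tau$ and $w$ by cyclic reduction.
Multiplying by the bound of Step~3 completes the proof.
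\end{proof}

\subsection{Application to abelian covers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be a large absolute constant, and put
\[
  L=\lceil Kn^{1/3}\rceil,\qquad C=40K,\qquad c=\frac1{16K^2}.
\]
Suppose that $|H^{\ab}|\ge d^{Cn^{1/3}}$ and
$\lambda(X)\le2\sqrt q\,(1+cn^{-2/3})$. Let $Y\to G$ be the cover given by
Lemma~\ref{lem:reduction}, and put $m=|G|$. Since $L\le2Kn^{1/3}$, we have
\[
  |Y|\ge d^{20L},\qquad m\le2n\le L^3,\qquad
  \lambda(G)\le\lambda(Y)\le2\sqrt q\,\Bigl(1+\frac1{4L^2}\Bigr).
\]
By Lemma~\ref{lem:return}, some vertex $u$ of $Y$ has $W_L(u)\le C_0/L$.
Apply Lemma~\ref{lem:count} to the image of $u$ in $G$. The walks counted there
lift to distinct reduced closed walks at $u$, because the cover is abelian.
Therefore
\[
  \frac{L^5}{768\,(2n)^2}\le W_L(u)\le\frac{C_0}L .
\]
This gives $K^6\le3072\,C_0$, which is false for large $K$.
\end{proof}

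\section{Covers with a prescribed group}\label{sec:group}

We build a graph from many cycles, each of which nearly attains the spectral
radius of the universal cover. A fixed vector on such a cycle produces a
stronger resonance than the infinite line that covers it.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put
\[
  D=\dim\pi,\qquad k=8D+1,\qquad z=4k^2,\qquad M=z^2-2z-8,
\]
so that $z-M/z=2+2/k^2$. Take $4k$ disjoint $4$-cycles and a further vertex
$o$. Join $o$ to one vertex of each cycle, and attach $M$ leaves to every
vertex of every cycle. The resulting graph $G$ is connected, simple, and
bipartite.

\medskip
\noindent\textit{Step 1: the universal cover.}
Root the universal cover at a lift of $o$. Define a positive function $f$ by
setting $f=1$ at the root and multiplying, at each step away from the root, by
\[
  \frac k2\ \text{ on leaving }o,\quad
  1-\frac1k\ \text{ along a cycle},\quad
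  \frac1z\ \text{ on entering a leaf},\quad
  \frac2z\ \text{ on entering }o.
\]
Let $A$ be the adjacency operator. At a leaf $Af/f=z$. At a lift of $o$ we have
$Af/f\le z/2+4k\cdot k/2=z$. At a cycle vertex entered from $o$,
\[
  \frac{Af}f=\frac2k+2\Bigl(1-\frac1k\Bigr)+\frac Mz<z .
\]
At a cycle vertex entered along the cycle,
\[
  \frac{Af}f\le\frac k{k-1}+\frac{k-1}k+\frac2z+\frac Mz
  =2+\frac1{k(k-1)}+\frac1{2k^2}+\frac Mz\le z .
\]
The Schur test gives $\rho(G)\le z$.

\medskip
\noindent\textit{Step 2: an arbitrary labeling.}
Let $A_\pi$ be the matrix of a $\Gamma$-labeling. After conjugating by a block
diagonal unitary matrix, we may assume that all labels are trivial except for
one label $h_j$ on the $j$th cycle, $1\le j\le4k$. Choose a unit vector $v_j$
fixed by $\pi(h_j)$. The matrix $\sum_jv_jv_j^*$ has trace $4k$. So there is a
unit vector $\xi$ such that the numbers $b_j=v_j^*\xi$ satisfy
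$\sum_j|b_j|^2\ge4k/D$.

Put $\beta_j=k^2b_j/8$. Let $F$ take the value $\xi$ at $o$, the value
$\beta_jv_j$ on the $j$th cycle, and the value $\beta_jv_j/z$ on its leaves.
Then
\begin{align*}
  \langle(A_\pi-z)F,F\rangle
  &=-z+\sum_j\Bigl(2\operatorname{Re}(\ol\beta_jb_j)
     +4|\beta_j|^2\Bigl(2-z+\frac Mz\Bigr)\Bigr)\\
  &=-4k^2+\frac{k^2}8\sum_j|b_j|^2
  \ \ge\ k^2\Bigl(\frac k{2D}-4\Bigr)>0 .
\end{align*}
Thus $A_\pi$ has an eigenvalue greater than $z\ge\rho(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
For (b), the new eigenvalues come from the permutation representation with one
copy of the trivial representation removed. A permutation has a nonzero fixed
vector there unless it is an $r$-cycle. So Theorem~\ref{thm:fixed} applies when
$\Gamma$ contains no $r$-cycle.

For (a), apply (b) to the regular action of $\Gamma$. This shows that $\Gamma$
is cyclic, say of order $r$. Consider the graph $K_{2,3}$, for which
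$\rho=1+\sqrt2$. We may assume that only two edges have nontrivial labels, and
that they meet at a vertex of degree three. Suppose a character takes the
values $e^{ia}$ and $e^{ib}$ on these labels. Its largest eigenvalue is then
\[
  \bigl(3+|1+e^{ia}+e^{ib}|\bigr)^{1/2}.
\]
Put $Q=a^2-ab+b^2$. Since $|1+e^{ia}+e^{ib}|^2\ge9-2Q$, this eigenvalue exceeds
$\rho$ whenever $Q<1/2$.

In a Ramanujan cover, therefore, no nontrivial character is trivial on both
labels. The pairs $(a,b)$ arising from all characters then form a lattice of
covolume $4\pi^2/r$. By Hermite's bound in dimension two, this lattice has a
nonzero point with $Q\le4\pi^2/r$. If $r\ge79$, this point has $Q<1/2$. It lies
outside $2\pi\Z^2$ and so belongs to a nontrivial character, a contradiction.

For (c), we use the classification of Amrutha, Prasad, and Velmurugan
\cite{APV}. For even $r\ge12$ it says that every element of $S_r$ has a nonzero
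fixed vector in every irreducible representation other than the sign and
standard representations. Theorem~\ref{thm:fixed} excludes all of these. The
two that remain are universal by \cite{MSS} and \cite[Theorem~1.2]{HPS}.
\end{proof}

\section{Dihedral Cayley graphs}\label{sec:dihedral}

The graphs of \cite{HK} carry an abelian action with two orbits. For such
graphs Theorem~\ref{thm:main} bounds the order by a fixed power of the degree.
An explicit exponent follows from the spectral form of the linear programming
bound for codes, due to Friedman and Tillich \cite{FT} and to Navon and
Samorodnitsky \cite{NS}. For a finite abelian group $A$, let $\Dih(A)$ be its
extension by an involution $\sigma$ acting by inversion.

\begin{proposition}\label{prop:dihedral}
Let $D\subseteq A$ have $d\ge54$ elements. If
$\Cay(\Dih(A),\{\sigma a:a\in D\})$ is connected and Ramanujan, then
$|A|\le d^4$.
\end{proposition}

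\begin{proof}
Write $A$ additively, and let $TF(x)=\sum_{a,b\in D}F(x+a-b)$. The eigenvalues
of $T$ are the squares of the eigenvalues of the graph. So $T$ acts by $d^2$ on
the constants and is at most $4d$ on their orthogonal complement.

Define $\widetilde T$ on $\Z^d$ in the same way, using the basis
$e_1,\dots,e_d$ in place of $D$. Let $f(e_i)=1$, let $f(e_i+e_j-e_k)=3/d$ for
distinct $i,j,k$, and let $f=0$ elsewhere. At the two kinds of points in the
support, $\widetilde Tf/f$ equals
\[
  2d-1+\frac{3(d-1)(d-2)}d
  \qquad\text{and}\qquad
  \frac{14d}3-9,
\]
respectively. Both are at least $9d/2$. Let $F$ be the pushforward of $f$ under
the homomorphism $\Z^d\to A$ that sends the basis to $D$. Then $F\ge0$,
$TF\ge(9d/2)F$, and $F$ is supported on at most $d^3/2$ points. Hence
\[
  \frac{9d}2\|F\|^2\le\langle TF,F\rangle
  \le\Bigl(4d+\frac{d^5}{2|A|}\Bigr)\|F\|^2 ,
\]
which is the assertion.
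\end{proof}

In particular, for a prime power $q\ge53$, a Ramanujan cover of the incidence
graph of $\PG(2,q)$ that is a dihedral Cayley graph of this form has fewer than
$(q+1)(q+2)$ sheets. This does not decide whether a Singer-invariant Ramanujan
double cover exists for large even $q$.

Two other gaps remain. First, we do not know whether the exponent $1/3$ in
Theorem~\ref{thm:main} is optimal. Congruence subgroups give Ramanujan abelian
covers of degree comparable to $n$ \cite[Chapter~7]{Lub}, and we know no example
whose degree is superpolynomial in $n$ for fixed $d$. Second, the graphs in
Theorem~\ref{thm:fixed} are irregular. That theorem leaves open whether a fixed
finite group is the deck group of a Ramanujan cover of every regular bipartite
graph of sufficiently large degree.

\end{document}
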